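# Seymour's self-minor conjecture for graphs with countably many ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every countably infinite graph with at most countably many ends is a proper minor of itself. We also prove Andreae's ubiquity conjecture for all connected locally finite graphs with finitely many ends. Both results follow from a self-similarity theorem for one-ended graphs.

## 1. Introduction

A *model* of $F$ in $G$ assigns disjoint nonempty connected *branch sets* $\varphi(v)\subseteq V(G)$ to the vertices of $F$, with an edge between $\varphi(u)$ and $\varphi(v)$ whenever $uv\in E(F)$. A graph is a *proper minor of itself* if it has a model in itself that is not given by an automorphism.

Seymour conjectured that every infinite graph is a proper minor of itself. This fails for uncountable graphs (Oporowski [12], see also Krill [11]) and is open for countable ones. It is known for trees (Pott [13]) and for rayless graphs (Georgakopoulos [7]). The decompositions of Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen [5] also give it for connected locally finite graphs that have bounded tree-width, or finitely many ends all of finite degree. These results leave open even the one-ended locally finite case.

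**Theorem 1.** *Every countably infinite graph with at most countably many ends is a proper minor of itself. So is every infinite graph with fewer than $2^{\aleph_0}$ ends and no subdivided $K_{\aleph_0}$.*

A graph $G$ is *ubiquitous* if every graph with $n$ disjoint $G$-minors for all $n$ has infinitely many disjoint $G$-minors. Andreae's conjecture [1] says that connected locally finite graphs are ubiquitous. Connectedness is necessary [6]. Extending [2], the conjecture was proved for graphs with no linear end and for minors of the half-grid [4], and for the two classes from [5] just mentioned. We remove the restriction on end degrees.

**Theorem 2.** *Every connected locally finite graph with finitely many ends has an extensive tree-decomposition in the sense of [5], and is therefore ubiquitous.*

We do not settle either conjecture in full. Section 9 shows that removing the hypothesis on ends from the countable case of Theorem 1 would prove that finite graphs are better-quasi-ordered, another long-standing open problem.

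**Method.** Goubault-Larrecq [8] studies an infinite word over a Noetherian alphabet through the set at which the closures of the letter sets of its suffixes stabilise. Over a well-quasi-order, every letter past that point lies below infinitely many later ones. Embeddings can then be built greedily, without better-quasi-orders. We write a one-ended graph as an infinite word of finite graphs and apply this idea. For an end of infinite degree the letters have unboundedly many terminals, and the main task is to factor them into letters with boundedly many.

We also use the ray graphs and sliding arguments of [4], and Tutte's device of maximising a complementary component [17]. The finite-degree case is essentially in [5].

## 2. Tools

"Almost all" means all but finitely many. From now on, *one-ended* means infinite, connected and locally finite, with a cofinite component remaining after the deletion of any finite set. Such a graph is *thick* if it has arbitrarily many disjoint rays, and *thin* otherwise.

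In a *coloured* graph, each vertex carries a subset of a fixed finite set of colours. A model must place every colour of $v$ somewhere in $\varphi(v)$. We use the following results.

* **Graph Minor Theorem** [14, 1.7]. Finite coloured graphs are well-quasi-ordered by the existence of models.
* **Menger's theorem for rays.** In a locally finite graph, the maximum number of disjoint rays starting in a finite set equals the minimum size of a set meeting all such rays.
* **Grid theorem** [9]. A thick one-ended graph contains a subdivided hexagonal quarter-grid.
* **Two-paths theorem** [15, 16]. Suppose a finite graph with distinct terminals $s_1,s_2,t_1,t_2$ has no disjoint $s_1$–$t_1$ and $s_2$–$t_2$ paths. Then it becomes planar on deleting some sets of non-terminals, each having at most three neighbours.
* **Drawings** [10]. A one-ended graph whose finite subgraphs are planar has a plane drawing in which every bounded set meets only finitely many edges.

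**Lemma 3 (stabilisation).** *In a well-quasi-order, (a) every descending sequence of downward-closed sets is eventually constant, and (b) almost all terms of any sequence lie below infinitely many terms.*

Part (a) is standard. Part (b) follows by applying (a) to the downward closures of the suffixes, as in [8].

Call a vertex set *small* if it is finite, nonempty and connected and has at most three neighbours.

**Lemma 4.** *In a thick one-ended graph, each vertex $v$ lies in only finitely many small sets.*

*Proof.* Otherwise some sequence of distinct small sets containing $v$ converges pointwise. The component of the limit containing $v$ is infinite and has at most three neighbours, so it is cofinite. Hence some set of the sequence meets four disjoint rays and has a neighbour on each. ∎

### Bundles

A *bundle* is a finite sequence of disjoint rays. A bundle $\mathbf R'$ *follows $\mathbf R$ through $X$* if each $R'_i$ begins with an initial segment of $R_i$ containing $R_i\cap X$ and has no other vertex in $X$.

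Write $\mathbf R\sim\mathbf R'$ if, for every finite $X$, some bundle follows $\mathbf R$ through $X$ and shares tails, ray by ray, with $\mathbf R'$. Splicing shows that this relation is transitive. It is preserved by deleting or reordering corresponding rays.

Two rays of a bundle are *adjacent* if they are joined by infinitely many disjoint paths avoiding its other rays. This defines the *ray graph*. Two rays lie in the same component of the ray graph exactly when they are equivalent, that is, lie in the same end [4].

The following hold in a one-ended graph.

**(B1)** *Every bundle is related by $\sim$ to some reordering of any other bundle of the same length.* This is the weak linking lemma [3, Lemma 4.3], since there are finitely many reorderings. As permutations have finite order, it follows that $\sim$ is symmetric.

**(B2) Sliding.** *If $R$ and $R'$ are adjacent, then the bundle with $R'$ omitted is $\sim$-equivalent to the bundle obtained from it by replacing $R$ with $R'$.*

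**(B3)** *For every $\mathbf R$ there is a finite $X$ such that every $\mathbf R'$ following $\mathbf R$ through $X$ satisfies $\mathbf R'\sim\mathbf R$.*

For (B3), let $X$ witness every failure of $\mathbf R\sim\mathbf R^\pi$, where $\mathbf R^\pi$ ranges over the reorderings. By (B1), $\mathbf R'\sim\mathbf R^\pi$ for some $\pi$. A bundle following $\mathbf R'$ through a large enough set follows $\mathbf R$ through $X$. Hence $\mathbf R\sim\mathbf R^\pi\sim\mathbf R'$.

## 3. Graphs as words

Fix a one-ended coloured graph $H$.

### The torso

If $H$ is thin, put $Y=V(H)$. If $H$ is thick, choose a minimal $Y\subseteq V(H)$ such that all components of $H-Y$ are small. It exists by Zorn's lemma, since by Lemma 4 the condition passes to intersections of chains.

Call the components of $H-Y$ *flaps*. Obtain $T$ from $H[Y]$ by making the neighbourhood of each flap a clique. Then $T$ is one-ended, and rays of $H$ project to rays of $T$.

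In the thick case, **$T$ is thick and has no small set**. Indeed, a small set of $T$ together with its adjacent flaps would have at most three neighbours in $H$, and could be removed from $Y$.

For $U\subseteq Y$, the *thickening* $\widehat U$ consists of $U$ and all flaps with at least two neighbours in $U$. Disjoint connected sets of $T$ have disjoint connected thickenings in $H$. Bundles will be taken in $T$.

### Pieces

A *piece* is a coloured graph with a finite sequence of distinct *inputs* and a finite sequence of distinct *outputs*. A vertex may be both. A *wire* is an isolated uncoloured vertex that is both. Pieces are finite unless stated otherwise, and infinite pieces have no outputs.

Write $F\le F'$ if $F$ has a model in $F'$ in which the branch set of each input or output contains the corresponding one of $F'$. For fixed numbers of inputs and outputs this is a well-quasi-order on finite pieces, since the terminals can be encoded by colours.

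The *product* $FF'$ identifies the outputs of $F$ with the inputs of $F'$, uniting their colours. Infinite products are defined in the same way.

A *realisation of $F$ from $\mathbf R$ to $\mathbf R'$ beyond $X$* consists of:

* a model of $F$ in $H-X$, finite if $F$ is;
* an initial segment $I_i$ of each $R_i$, ending in the branch set of the $i$th input;
* a tail $O_j$ of each $R'_j$, starting in the branch set of the $j$th output, with $\widehat O_j\cap X=\emptyset$.

We require the branch sets to remain disjoint when each $\widehat I_i$ and $\widehat O_j$ is added to its branch set. Write $F:\mathbf R\rightsquigarrow\mathbf R'$ if such a realisation exists beyond every finite $X$.

**Lemma 5.** *The relation $\rightsquigarrow$ is preserved by passing to a smaller piece, by forgetting an input together with its ray, by finite and infinite products with matching bundles, and by replacing bundles with $\sim$-equivalent ones.*

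*Proof.* The first two assertions are immediate.

For products, realise the factors in turn. Realise each beyond a finite set containing $X$, all earlier models, all earlier sets $\widehat I_i$, and the parts of the rays preceding the last chosen tails. Each new $I_j$ overlaps the previous $O_j$ in a path joining the two branch sets that must be merged. Add the thickening of this path. It lies in $\widehat O_j\cap\widehat I_j$, so it causes no conflict within these two stages. The choice of the finite sets excludes conflicts with other stages.

If $\mathbf R\sim\mathbf R'$, thickening the rays in the definition of $\sim$ realises a piece consisting only of wires. Multiplying by this piece gives the last assertion. ∎

A *suffix* of $H$ is an infinite piece $H[B]$, with $B$ cofinite, whose inputs include every vertex of $B$ that has a neighbour outside $B$. Sections 4–7 prove the following.

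**Proposition 6.** *For every finite $X_0$, there is a suffix $F$ of $H$ avoiding $X_0$ and a bundle $\mathbf R$ with $F:\mathbf R\rightsquigarrow\emptyset$.*

## 4. Strips and the thin case

Let $L$ be an induced subgraph of $T$. Let $\mathbf C=(C_1,\dots,C_d)$ be a bundle in $L$ with set of initial vertices $S_0$. A *cut* is a set of $d$ vertices meeting every ray of $L$ that starts in $S_0$. It has one vertex on each $C_i$. A vertex is *essential* if it lies in a cut.

Assume that infinitely many vertices are essential. Assume also that $K\subseteq Y\setminus V(L)$ is a set such that $V(L)\cup K$ is cofinite in $Y$ and every neighbour of $K$ in $L$ is essential.

A transversal $S$ of $\mathbf C$ is a cut exactly when no vertex of $\mathbf C$ strictly before $S$ starts either a path to a vertex strictly after $S$, or a ray, that otherwise avoids $\mathbf C$. This condition is preserved by coordinatewise minima and maxima. So the cuts form a lattice with finite intervals.

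Choose a cofinal saturated chain $S_0<S_1<\cdots$ of cuts. **Every essential vertex lies in some $S_j$.** Otherwise a vertex of some cut $S$ would lie strictly between $S_j$ and $S_{j+1}$, and so would the cut $(S\vee S_j)\wedge S_{j+1}$.

Let $U_j$ consist of the vertices of $\mathbf C$ strictly before $S_j$ and the components of $L-\bigcup\mathbf C$ adjacent to them. It is finite, and its neighbours in $L$ lie in $S_j$. Put $U=\bigcup_j U_j$.

A neighbour of $U\cup K$ in $L$ lies in almost all $S_j$, so there are at most $d$ of them. Thus the infinite set $U\cup K$ has finitely many neighbours in $T$ and is cofinite. In particular, $U$ contains every $C_i$, and all components of $L-\bigcup\mathbf C$ are finite.

Assign each flap with neighbourhood in $U$ to the first $j$ for which it has a neighbour in $U_j$. Let $F_j$ be the subgraph of $H$ induced by $(U_j\cup S_j)\setminus U_{j-1}$ and the flaps assigned to $j$. Give it inputs $S_{j-1}$ and outputs $S_j$. Then $F_{n+1}F_{n+2}\cdots$ is the subgraph of $H$ induced by $U\setminus U_n$ and the flaps with neighbourhood in that set.

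**Lemma 7.** *For all large $j$ we have $F_j:\mathbf C\rightsquigarrow\mathbf C$. For the same $j$, this remains true after inserting any bundle in $T[K]$ into $\mathbf C$ and corresponding wires into $F_j$.*

*Proof.* Given $X$, the identity model of $F_l$ gives a realisation beyond $X$ for all large $l$. The wires are represented by distant vertices of their rays. By Lemma 3(b), almost every $F_j$ lies below infinitely many $F_l$. ∎

*Proof of Proposition 6 for thin $H$.* Take $L=H$, $K=\emptyset$, and a bundle of maximum length. Menger's theorem, applied to long initial segments of its rays, gives arbitrarily distant cuts. For large $n$, the suffix $F_{n+1}F_{n+2}\cdots$ is as required. ∎

## 5. Thick ends: standard bundles

Now let $H$ be thick. Fix a subdivided hexagonal quarter-grid $W\subseteq T$ with columns $W_1,W_2,\dots$. A bundle is *standard* if it is $\sim$-equivalent to some $(W_1,\dots,W_n)$. By sliding, subsequences of standard bundles are standard.

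A piece $F$ is *realisable* if $F:\mathbf R\rightsquigarrow\mathbf R'$ for standard bundles of the appropriate lengths. Let $F^{(p)}$ be $F$ with $p$ wires added on each side. Call $F$ *portable* if every $F^{(p)}$ is realisable.

Three elementary uncoloured pieces are portable: an isolated output, an isolated input, and two consecutive wires joined by an edge. For the third, add the interior of a distant rung of $W$ to one of its two columns and thicken. If the remaining connecting edge is not in $H$, use a flap adjacent to both its ends. That flap lies in the thickening of no third set.

**Lemma 8.**

(a) *There is $p_0$ such that a piece $F$ with no inputs and at most three outputs is portable whenever $F^{(p)}$ is realisable for some $p\ge p_0$.*

(b) *Draw a finite uncoloured graph in a rectangle, with inputs on the bottom and outputs on the top, both ordered from left to right. Replace some interior vertices by portable pieces without inputs, attaching the incident edges in clockwise order to the successive outputs. The resulting piece is portable.*

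*Proof.* (a) The sets of such $F$ with $F^{(p)}$ realisable are downward closed. They decrease with $p$, because extra wires can be started and ended. Apply Lemma 3(a).

(b) Make the drawing polygonal and in general position. Redraw it near each replaced vertex so that the edges leave upwards, in the order of the outputs.

Sweep a horizontal line upwards, keeping one wire for each point where it meets the drawing. At a replaced vertex, insert its piece. At any other vertex or corner, start a wire for it, join this wire and the incoming wires in a path, and end the incoming wires. Do the reverse for the outgoing edges. This gives a product of portable pieces that lies above the required piece. ∎

*Proof of Proposition 6 when every reordering of a standard bundle is standard.* An edge can then be added between any two wires.

A colour occurring infinitely often in $H$ can also be added to any wire. To see this, join a distant vertex of that colour to the thickened rays by a path avoiding $X$, stopping at the first one reached. Some ray is reached for arbitrarily large $X$, and we may reorder the bundle.

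Let $B$ be cofinite, avoiding $X_0$ and all colours that occur only finitely often. A suffix on $B$ is an infinite product of pieces that each add one vertex, edge or colour. Apply Lemma 5. ∎

In Sections 6 and 7, and in the next lemma, assume that some reordering of a standard bundle is not standard.

**Lemma 9.** *There is $k$ such that, in every standard bundle:*

(a) *transposing two consecutive rays with at least $k$ rays on each side gives a non-standard bundle;*

(b) *a ray with at least $k+2$ rays on each side can be adjacent only to its predecessor and its successor.*

*Proof.* The reorderings preserving standardness in length $n$ form a group $\Gamma_n$. Some $\Gamma_k$ omits a transposition of consecutive positions. Passing to subsequences gives (a).

For (b), let $R_j$ be such a ray in a bundle of length $n$. By symmetry, suppose it is adjacent to $R_i$ with $i\le j-2$. Compare the standard bundle obtained by omitting $R_i$ with the one obtained by omitting $R_j$ and sliding $R_i$ to $R_j$. They differ by moving position $j-1$ to position $i$.

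Deleting the last ray shows that this move lies in $\Gamma_{n-2}$. Deleting $R_{j-1}$ instead shows that moving $j-2$ to $i$ lies in $\Gamma_{n-2}$. The first move followed by the inverse of the second transposes $j-2$ and $j-1$, contradicting (a). ∎

## 6. Splitting the torso into a strip and a planar part

Fix $a\ge\max(k+3,\,p_0+1)$. Let $A_{a+1},\dots,A_{2a}$ be disjoint horizontal zigzag rays through the bottom $2a$ rows of $W$, listed from top to bottom. Above these rows, name the columns $A_1,\dots,A_a,Z_1,Z_2,\dots$. Let $W^\circ$ consist of the $Z_j$ and the rungs between them.

For a bundle $\mathbf C$ of length $2a$ disjoint from $W^\circ$, put
$$\mathbf C[m]=(C_1,\dots,C_a,\ Z_1,\dots,Z_m,\ C_{a+1},\dots,C_{2a}).$$
Consecutive rays of $\mathbf A[m]$ are adjacent. Sliding within $\mathbf A[m+a]$ therefore shows that $\mathbf A[m]$ is standard.

A *scheme* $\theta$ is an ordering of $1,\dots,2a,*$ together with a sign. It defines a reordering $\mathbf C[m]^\theta$, in which $*$ is replaced by $Z_1,\dots,Z_m$ in increasing or decreasing order according to the sign. If $\mathbf C[m+1]^\theta$ is standard, so is $\mathbf C[m]^\theta$. As there are finitely many schemes, there is $m_0$ such that whenever $\mathbf A[m_0]^\theta$ is standard, every $\mathbf A[m]^\theta$ is standard.

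Choose a finite $X\subseteq Y$ such that:

* (B3) holds with $X$ for both $\mathbf A[1]$ and $\mathbf A[m_0]$;
* if $Z_1$ and $Z_3$ are inequivalent in $T-Z_2$, then $X$ separates their tails there;
* $X$ meets $Z_1$ and each $A_i$ in a nonempty initial segment, and $W^\circ-X$ is connected.

Let $s_i$ be the first vertex of $A_i-X$. Choose a maximal connected set $K$ in $T-X$, containing $W^\circ-X$, such that
$$L:=T-X-K$$
contains disjoint rays $C_1,\dots,C_{2a}$ starting at $s_1,\dots,s_{2a}$. Zorn's lemma applies because, by König's lemma, the existence of these rays passes to unions of chains. Take each $C_i$ to be induced.

If $v\in L$ has a neighbour in $K$, maximality says that $L-v$ has no such rays. By Menger's theorem, $v$ is essential. There are infinitely many such $v$, since $K$ is infinite and not cofinite. **So Section 4 applies**, and we keep its notation. Note that $K$ is a component of $T-X-\bigcup\mathbf C$, and all other components are finite.

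**Claim 1.** *Every $\mathbf C[m]$ is standard.*

*Proof.* For $m=m_0$ this follows from (B3), after extending each $C_i$ backwards along $A_i$.

For general $m$, take a standard reordering of $\mathbf C[n]$ with $n$ very large. By pigeonhole and the Erdős–Szekeres theorem, it contains $m$ of the $Z_j$ in monotone order with no $C_i$ between them. Delete the other $Z_j$ and slide within $W^\circ$. This shows that some $\mathbf C[m]^\theta$ is standard.

One scheme $\theta$ works for infinitely many $m$, hence for all. Since $\mathbf C[m_0]\sim\mathbf A[m_0]$, the bundle $\mathbf A[m_0]^\theta$ is standard, and hence so is every $\mathbf A[m]^\theta$. Thus $\mathbf C[m]^\theta\sim\mathbf A[m]^\theta$. Undo the reordering. ∎

Write $Q,P,P',Q'$ for $C_{a-1},C_a,C_{a+1},C_{a+2}$.

**Claim 2.** *In the ray graph of $\mathbf C[3]$, the sequence $Q,P,Z_1,Z_2,Z_3,P',Q'$ is a path whose inner vertices have no other neighbours.*

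*Proof.* Lemma 9(b) excludes other neighbours, and the grid supplies $Z_1Z_2$ and $Z_2Z_3$.

Suppose $QP$ or $PZ_1$ is missing. The ray graph is connected, so deleting $Z_2$ from it leaves $Q$ and $Z_3$ in one component and $Z_1$ in another. Hence $X$ separates the tails of $Z_1$ and $Z_3$ in $T-Z_2$, and $Q$ lies on the side of $Z_3$. But $Q$ starts on $A_{a-1}-X$, which lies on the side of $Z_1$. This is a contradiction. The other two edges are symmetric. ∎

**Claim 3.** *$T[K]$ is one-ended.*

*Proof.* Suppose a ray $Z$ in $T[K]$ is inequivalent there to $Z_1$. We may take it disjoint from $W^\circ$. Since $K$ is connected, some ray follows $Z_1$ through $X$ and continues within $K$ to a tail of $Z$. By (B3), $(C_1,\dots,P,Z,P',\dots,C_{2a})$ is standard. So $Z$ is adjacent in this bundle to $P$ or $P'$ and to no other ray. Assume it is adjacent to $P$. The other case is symmetric, using $Z_3$.

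In the bundle formed by $\mathbf C$, $Z_1$ and $Z$, the ray $P$ is adjacent to each of $Z$, $Z_1$ and $Q$. Indeed, distant $P$–$Z$ and $P$–$Z_1$ paths run through $K$, where $Z$ and $Z_1$ are inequivalent. Distant $P$–$Q$ paths avoid $Z$ because $Z$ is not adjacent to $Q$.

Start with $\mathbf C[1]$, omit $Q$, and slide two of its rays:
$$(P,Z_1)\to(Z,Z_1)\to(Z,P)\to(Z,Q)\to(P,Q).$$
The result is standard and is $\mathbf C$ with $Q$ and $P$ transposed. This contradicts Lemma 9(a). ∎

Put $M=T[P\cup K\cup P']$. Let $N$ be induced in $T$ by $Q,P,P',Q'$ and all components of $T-X-\bigcup\mathbf C$ with a neighbour on $P\cup P'$. By Claims 2 and 3, both $M$ and $N$ are one-ended and thick.

If $C_i$ has infinitely many neighbours in $K$, Claim 3 makes it adjacent in $\mathbf C[3]$ to some $Z_j$, so it is $P$ or $P'$. Likewise, by Claim 2, only finitely many edges and finite components join $P$ to a ray $C_i\ne P,Q$, or $P'$ to a ray $C_i\ne P',Q'$. Hence there is a finite $E_0$ with the following property.

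$(*)$ *Outside $E_0$, every vertex of $K$ has all its $T$-neighbours in $M$, and every vertex of $N-Q-Q'$ has all its $T$-neighbours in $N$.*

**Claim 4.** *After deleting finitely many vertices from $M$, all its finite subgraphs are planar.*

*Proof.* Omit $P$ and $P'$ from $\mathbf C$. By Lemma 9(a), transposing $Q$ and $Q'$ changes the $\sim$-class of this bundle. Let a finite $X'\supseteq E_0$ witness this. Enlarge it so that it meets each of $Q,P,P',Q'$ in a nonempty initial segment and $N'=N-X'$ is connected.

First, *almost all vertices of $M$ lie in no small set of $N'$.* By Lemma 4, it suffices to exclude small sets $D$ of $N'$ that meet $M$ and contain no $T$-neighbour of $X'$. Such a $D$ meets $Q\cup Q'$, since otherwise it is small in $T$ by $(*)$. By $(*)$ and connectedness it then also meets $P\cup P'$. It contains none of the first vertices of these four rays in $N'$. So it has two neighbours on $Q\cup Q'$ and two on $P\cup P'$, a contradiction.

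Exhaust $N'$ by increasing finite induced subgraphs $N_m$ that meet $Q-X'$ and $Q'-X'$ in initial segments $q\dots q_m$ and $q'\dots q'_m$. By the choice of $X'$, the graph $N_m$ has no disjoint $q$–$q'_m$ and $q'$–$q_m$ paths. By the two-paths theorem, it becomes planar on deleting some of its small sets that avoid these four terminals.

Suppose $v$ lies in no small set of $N'$ but lies in such a set $D_m$ for infinitely many $m$. Pass to a pointwise limit of these sets. Its component containing $v$ has at most three neighbours in $N'$, so it is infinite, and hence cofinite. Then some $D_m$ meets both $Q$ and $Q'$ and has two neighbours in $N_m$ on each, a contradiction. Thus any finite set of such vertices $v$ survives in a planar subgraph of some $N_m$. ∎

Let $\mathcal T$ be the set of cliques of $M$ that meet $K$ and have at most three vertices. For $\tau\in\mathcal T$, let $F_\tau$ be the subgraph of $H$ induced by $\tau$ and the flaps with neighbourhood exactly $\tau$. It has no inputs, and its outputs are the vertices of $\tau$.

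**Claim 5.** *Almost every $\tau\in\mathcal T$ can be ordered so that $F_\tau$ is portable and disjoint rays in $M$ lead from $\tau$, in this order, to tails of the first $|\tau|$ of $P,Z_1,P'$. The rays can be chosen so that any given finite set meets them for only finitely many $\tau$.*

*Proof.* Let $X'\supseteq E_0$ be finite, meeting $P$ and $P'$ in nonempty initial segments, with $M-X'$ connected. Suppose $\tau$ avoids $X'$ but does not start $|\tau|$ disjoint rays in $M-X'$. Menger's theorem gives a finite connected set $D$ that meets $\tau$ and has at most two neighbours in $M-X'$.

By Lemma 4, apart from finitely many $\tau$, the set $D$ contains no $T$-neighbour of $X'$. It must then meet $P\cup P'$, as $T$ has no small set. So both its neighbours in $M$ lie on $P\cup P'$. Since $\tau$ is a clique meeting the connected set $K$, this forces $K\subseteq D$, which is absurd.

Thus almost all $\tau$ start such rays. Reroute them to the required tails by (B1) in $M-X'$, and order $\tau$ accordingly. Letting $X'$ grow and choosing diagonally gives the last assertion.

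These rays, with the $C_i$ other than $P$ and $P'$, realise $F_\tau^{(a-1)}$ beyond any given finite set for almost all $\tau$. The two bundles involved depend only on $|\tau|$ and are subsequences of $\mathbf C[1]$, so they are standard. By Lemma 3(b), almost all $F_\tau^{(a-1)}$ are realisable. Apply Lemma 8(a). ∎

## 7. Completing the proof of Proposition 6

**The drawing.** Choose a cofinite connected subset of $K$ and tails of $P,P'$ that together induce a planar graph with no $P$–$P'$ edge. Join the tails by a path $P_0$ through this subset, and shorten them to start at its ends. Draw the graph as in Section 2.

The tails and $P_0$ form a line dividing the plane into two half-planes. By Claim 3, one of them contains almost all of $K$. Discard the finite part drawn in the other. By the Schoenflies theorem, we obtain a plane graph $M^\circ$ in $[0,1]\times[0,\infty)$, with $P$ on the left side, $P'$ on the right side and $P_0$ on the bottom. It contains almost all vertices and edges of $M$, and its vertices in $K$ span a connected subgraph.

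Almost every triangle in $\mathcal T$ bounds a face, because vertices inside a sufficiently high triangle would yield a small set of $T$. For almost every $\tau\in\mathcal T$, we can therefore draw a new vertex $g_\tau$ joined to the vertices of $\tau$. Put it in that face, beside the edge, or beside the vertex, according to $|\tau|$.

Do this only when Claim 5 applies to $\tau$ with rays in $M^\circ$. Since $P,Z_1,P'$ run from left to right, the order of the outputs of $F_\tau$ is then clockwise around $g_\tau$.

**The suffix.** Choose a finite $E\subseteq Y$ containing:

* $Y\setminus(U\cup K)$ and $V(P_0)$;
* $X_0\cap Y$ and the neighbours of all flaps meeting $X_0$;
* every clique of $T$ of size at most three that meets $K$ and received no vertex $g_\tau$.

Choose $n$ so that Lemma 7 holds for all $j>n$, and $U_n$ contains every vertex of $U$ in or adjacent to $E$. Choose a finite $K_0\subseteq K$ containing every vertex of $K$ in or adjacent to $E\cup U_n$, whose drawn vertices span a connected subgraph of $M^\circ$. Put
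$$Y'=(U\setminus U_n)\cup(K\setminus K_0).$$
Let $B$ consist of $Y'$ and all flaps with neighbourhood in $Y'$. It is cofinite and avoids $X_0$.

Let $\partial B$ be the set of vertices of $B$ with an $H$-neighbour outside $B$. Each lies in $Y'$ and has a $T$-neighbour outside $Y'$. So it belongs to $S_n$ or is joined to $K_0$ by a drawn edge.

In the drawing, keep only the two sides, the vertices of $K\setminus K_0$, and the vertices $g_\tau$ with $\tau\subseteq Y'$ together with their edges. Add disjoint arcs from the bottom to the vertices of $\partial B\setminus S_n$. These can be drawn along the erased connected graph on $K_0$, which contains the interior of $P_0$.

**The word.** For an essential vertex $t$, let $j(t)$ be the first $j$ with $t\in S_j$. This function is strictly increasing along each side. After a homeomorphism of the half-strip, each essential $t$ on a side, other than the bottom corners, has height strictly between $j(t)$ and $j(t)+1$. Make the drawing polygonal and transverse to the lines of positive integer height.

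Let $J_n$ be the part at heights at most $n+1$. For $j>n$, let $J_j$ be the part between heights $j$ and $j+1$. The points of the drawing on the lower and upper boundaries are the inputs and outputs. Replace each $g_\tau$ by a copy of $F_\tau$, and contract the left and right sides of each $J_j$ to single vertices. By Lemma 8(b), every $J_j$ is portable.

Let $F'_j$ be $F_j$ with one wire inserted between positions $a$ and $a+1$ for each interior crossing point at height $j$. By Lemma 7 and Claim 1, it is realisable for $j>n$. By Lemma 5, so is
$$J_n^{(a-1)}\,F'_{n+1}\,J_{n+1}^{(a-1)}\,F'_{n+2}\cdots.$$

In this product, the left side of $J_j$ is identified with the vertex of $S_j$ on $P$. By the choice of heights, this is the only vertex of that side at which a kept edge or arc can be attached. The same holds on the right.

Now contract all arcs and all the subdivided edges that left the vertices $g_\tau$. This glues each $F_\tau$ onto $\tau$ and yields $H[B]$. Indeed, the $F_j$ supply the vertices, edges and flaps belonging to $U\setminus U_n$, and the $F_\tau$ supply those whose vertex, ends or neighbourhood meet $K\setminus K_0$. Every vertex of $\partial B$ receives an input. Forgetting surplus inputs gives the required suffix. ∎

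## 8. Proofs of the main theorems

**Theorem 10.** *Let $H$ be a one-ended coloured graph and $X_0$ a nonempty finite set of vertices. There is a suffix $H[B]$ avoiding $X_0$, with input set $S$, such that:*

1. *$H[B]$ contains disjoint rays $R_s$ starting at the vertices $s\in S$;*
2. *for any such rays and any finite $X$, there is a model $\varphi$ of $H[B]$ in $H-X$ that each $R_s$ meets, and first meets in $\varphi(s)$.*

*Proof.* Take a suffix $H[B_0]$ with input set $S^*$ from Proposition 6. Let $S$ be a smallest set meeting all rays of $H[B_0]$ that start in $S^*$. Let $B$ consist of $S$ and the infinite component of $H[B_0]-S$. That component avoids $S^*$, so $H[B]$ with inputs $S$ is a suffix.

Menger's theorem gives $|S|$ disjoint rays from $S^*$, each meeting $S$ once. They avoid $B$ before $S$ and stay in $B$ afterwards. Their tails prove (1). Contracting their initial paths shows that $H[B]:\mathbf R\rightsquigarrow\emptyset$ for some bundle $\mathbf R$.

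Now project any rays as in (1) to $T$. By (B1) and Lemma 5, we may take $\mathbf R$ to be a reordering of the projections. A segment of $R_s$ with ends in $Y$ lies in the thickening of its projection. Hence there is a permutation $\pi$ of $S$ such that, for every finite $X$, some model $\varphi_X$ of $H[B]$ in $H-X$ is first met by $R_{\pi(s)}$ in $\varphi_X(s)$.

Take one such model inside $H[B]$ and add the initial segments of the rays. This gives a model $\psi$ of $H[B]$ in itself with $\pi(s)\in\psi(s)$. If $\pi$ has order $r$, then $\pi^{-1}(s)\in\psi^{r-1}(s)$. So $\varphi_X\circ\psi^{r-1}$ satisfies (2). ∎

*Proof of Theorem 1.* Let $G$ be as in the theorem. Suppose first that $G-X$ has infinitely many finite components for some finite $X$. Colour their vertices by their neighbours in $X$. The Graph Minor Theorem gives distinct components $D_1,D_2,\dots$, each with a model in the next. Use these models, and the identity elsewhere. The resulting model omits $D_1$.

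Otherwise, call an infinite component of some $G-X$, with $X$ finite, a *region*. Regions exist, and deleting a finite set from a region leaves a region.

Suppose every region can be split by a finite set into at least two regions. Iterating gives a binary tree of regions. For each chosen region, keep a path meeting it only in its last vertex. Delete that vertex too when splitting, and extend the path to each of the two subregions. The branches of the tree give $2^{\aleph_0}$ inequivalent rays, contrary to the hypothesis.

So some region $C$ retains a cofinite component after every finite deletion. If $C$ has infinitely many vertices of infinite degree, we can join them greedily into a subdivided $K_{\aleph_0}$. Then $G$ is countable by hypothesis, and is a minor of $G-v$ for any vertex $v$.

Otherwise $C$ has a cofinite induced one-ended subgraph $H$. Colour its vertices by their neighbours outside $H$, of which there are finitely many in total. Apply Theorem 10, with $X\supseteq S\cup(V(H)\setminus B)$ in (2), and add the initial segments of the $R_s$ to the model. Now $s\in\varphi(s)$ and $|\varphi(s)|\ge2$ for each $s$ in the nonempty set $S$.

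Extend the model by the identity outside $B$. Edges from $B$ to $H-B$ are preserved because $s\in\varphi(s)$. Edges from $B$ to $G-H$ are preserved by the colours. This is a proper model of $G$ in itself. ∎

*Proof of Theorem 2.* We recall the definition from [5]. Consider a tree-decomposition into finite parts over a locally finite rooted tree, with each vertex in finitely many parts. For a tree edge $e$, let $S(e)$ be its adhesion set and $B(e)$ the union of the parts above it.

The decomposition is *extensive* if, for every $e$, there are disjoint equivalent rays $R_s$ starting at the vertices $s\in S(e)$, and edges $e'$ arbitrarily far above $e$, with the following property. Each $R_s$ meets $S(e')$, and $G[B(e')]$ contains a model of $G[B(e)]$ whose branch set for $s$ contains $R_s\cap S(e')$. The main theorem of [5] says that connected locally finite graphs with an extensive tree-decomposition are ubiquitous.

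Delete a finite set from $G$ so that the remaining components are one-ended. In each component, Theorem 10 gives suffixes $B_1\supseteq B_2\supseteq\cdots$ with input sets $S_j$. Choose them so that $B_{j+1}\cap S_j=\emptyset$, $\bigcap_j B_j=\emptyset$, and $B_1$ has no neighbour outside the component.

For each component, take a ray of parts $(B_j\setminus B_{j+1})\cup S_{j+1}$. Attach these rays to a root part consisting of all remaining vertices and the sets $S_1$.

For each $j$, stop the rays from $S_j$ given by Theorem 10(1) when they first reach $S_{j+1}$. Concatenating these linkages gives disjoint rays from $S_j$ that meet each later $S_l$ exactly once and then stay in $B_l$. Apply Theorem 10(2) to these rays, with $X$ the complement of $B_l$ in the component. Extending the branch sets back along the rays to $S_l$ gives the required models. ∎

## 9. The remaining case

The following observation, in the spirit of [11, 12], shows what is needed to go beyond Theorem 1.

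**Proposition 11.** *If every countably infinite graph is a proper minor of itself, then there is no infinite minor-antichain of countable graphs. By [7], the finite graphs are then better-quasi-ordered.*

*Proof.* Suppose $G_1,G_2,\dots$ is an antichain. Adding two universal vertices to each member preserves this and makes the members 2-connected. Glue them in a tree-like way into a countable graph $G$ in which each $G_i$ occurs exactly once as a block and each vertex lies in exactly two blocks.

A model $\varphi$ of $G$ in itself restricts to a model of each block in some block, necessarily the same one. So $\varphi(v)$ meets both blocks containing $v$, and hence contains $v$. Disjointness then forces $\varphi(v)=\{v\}$ for every $v$. ∎
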